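\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\step}[1]{\medskip\noindent{\it Step #1.}}

\begin{document}

\title{Unstable attractors and the fundamental group of the phase space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every topological manifold $M$ we determine how many homoclinic components a connected {\sl attractor with no external explosions} in $M$ can have. The possible values are exactly the integers from zero to the corank of $\pi_1(M)$, taken with compact supports if $M$ is open. The known cohomological bounds can exceed this number by any amount. The hypothesis about explosions is superfluous in surfaces and indispensable in every manifold of higher dimension. We also prove, for every $n$ and every continuous flow, that an unstable attractor with no external explosions and the shape of $\Sp^n$ forces $M$ to be an $\Sp^n$--bundle over the circle, and we extend this to all simply connected closed manifolds in place of $\Sp^n$.
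\end{abstract}
\maketitle

\section{Introduction}

Consider a continuous flow on a manifold $M$ and an isolated attractor $K$ with basin $\A(K)$. If $K$ is not stable, orbits which start very close to it may travel far away before they return. The mildest form of this behaviour occurs for {\sl attractors with no external explosions}, studied by Athanassopoulos \cite{athan} and by Mor\'on, S\'anchez-Gabites and Sanjurjo \cite{mss}. Their instability is measured by the number $r$ of components of $\A(K)-K$ which consist of homoclinic orbits.

S\'anchez-Gabites showed that the phase space restricts $r$. If $K$ is connected and $M$ is $R$--orientable, then $H^1(M;R)$ contains $r$ independent classes with vanishing cup products \cite[Theorem 17]{sg}. In the other direction, he realized $r=1$ in every closed, oriented, smooth manifold with $H^1(M;\Z)\neq 0$ \cite[Theorem 25]{sg}. Later work by Barge, S\'anchez-Gabites and Sanjurjo \cite{bs}, \cite{barge}, \cite{bss} carried the cohomological obstructions over to isolated non--saddle sets, and Barge \cite{barge} proved that in a closed orientable surface the genus is the sharp bound. Here we find all the possible values of $r$ in every manifold. They turn out not to be determined by the cohomology ring.

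\subsection{An outline of the results}

Section 2 introduces a number $\kappa(M)$. For closed $M$ it is the {\sl corank} of $\pi_1(M)$, the largest rank of a free quotient. For open $M$ only the quotients which are trivial near infinity are counted.

Section 3 contains the main result, Theorem \ref{main}. It says that $M$ carries an attractor with no external explosions, with $c$ connected components and $r$ homoclinic components, if and only if
\[0\leq r\leq \kappa(M)+c-1.\]
Neither compactness, orientability nor smoothness is assumed. The case $c=1$ contains both theorems of \cite{sg} quoted above. The same number $\kappa(M)$ is the optimal bound for the complexity of non--saddle sets studied in \cite{barge} (Corollary \ref{nonsaddle}).

In Section 4 we ask whether the hypothesis about explosions can be removed. It can if $\dim M=2$ (Theorem \ref{surfaces}). If $\dim M\geq 3$, no bound at all survives its removal (Theorem \ref{unbounded}).

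Section 5 deals with the other global theorem of \cite{sg}: an unstable attractor with no external explosions and the shape of $\Sp^n$ can only live in a sphere bundle over the circle. This is proved there for $n\leq 2$, and for larger $n$ when the flow is smooth and $\pi_1(M-K)$ is abelian \cite[Theorems 27 and 29]{sg}. Corollary \ref{spheres} removes both assumptions, the second of which is a real restriction (Example \ref{mazur}). It follows from Theorem \ref{shape}, which applies to the shape of any closed manifold. When that manifold is simply connected we characterize the possible phase spaces (Corollary \ref{fibres}); otherwise our conclusion is only homotopical.

\subsection{Background}

Throughout, $M$ is a connected, second countable topological manifold without boundary, of dimension $m\geq 2$. Results of \cite{sg} are numbered as in its arXiv version.

\subsubsection{Attractors.} The flow is written $x\cdot t$. A nonempty compact invariant set $K$ is an {\sl isolated attractor} if it is the largest invariant subset of one of its compact neighbourhoods and $\A(K)=\{x:\emptyset\neq\omega(x)\subseteq K\}$ is a neighbourhood of $K$. The set $\A(K)$ is then open. We say that $K$ has {\sl no external explosions} if moreover $J^+(x)\subseteq K$ for all $x\in\A(K)-K$, where $J^+(x)$ consists of the limits of sequences $x_k\cdot t_k$ with $x_k\to x$ and $t_k\to+\infty$. A point is {\sl homoclinic} if both of its limit sets are nonempty and contained in $K$. A {\sl homoclinic component} is a component of $\A(K)-K$ all of whose points are homoclinic. We use three known facts.

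\begin{itemize}
\item[(A1)] The homoclinic points of an isolated attractor lie in a compact subset of $\A(K)$, namely its stabilization $\widehat K$ (\cite{bhatia}, \cite[Section 1.2]{sg}).
\item[(A2)] If $K$ has no external explosions, then $\A(K)-K$ has finitely many components. Each component $C$ contains a continuum $\Sigma$, called a section, such that the flow is a homeomorphism $\Sigma\times\R\to C$. The attractor is unstable precisely when some component is homoclinic \cite[Lemma 6 and Remark 7]{sg}.
\item[(A3)] If in addition $K$ is connected and unstable, then $\check H^k(K;\Z_2)$ is zero for $k\geq m$ and nonzero for $k=m-1$. If $\check H^{m-1}(K;\Z_2)=\Z_2$, then $M$ is compact, $\A(K)=M$ and $M-K$ is a single homoclinic component \cite[Proposition 9 and Corollary 10]{sg}.
\end{itemize}

\subsubsection{Topology of manifolds.} A {\sl bicollar} of $Z\subseteq M$ is an open embedding $Z\times\R\to M$ which sends $(z,0)$ to $z$. We identify it with its image. The nonorientable $\Sp^n$--bundle over the circle is denoted by $\Sp^n\times_t\Sp^1$. Of the following theorems, the last two are needed only in Section 5.

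\begin{itemize}
\item[(T)] {\sl Transversality.} Let $U\subseteq M$ be open and let $h:U\to\R$ be continuous, with $h^{-1}(0)$ compact. After a change of $h$ inside any given compact neighbourhood of $h^{-1}(0)$, its zero set is a closed $(m-1)$--manifold, possibly empty or disconnected, with a bicollar on which $h$ has the sign of the second coordinate. See \cite[Essay III]{ks}, \cite{quinn}, \cite[Section 9.5]{fq}, and the exposition in \cite{fnop}. If $M$ is smooth, Sard's theorem gives this with a smooth zero set and bicollar.
\item[(R)] {\sl Rigidity.} For $n\geq 3$, a closed manifold homotopy equivalent to $\Sp^n\times\Sp^1$ or to $\Sp^n\times_t\Sp^1$ is homeomorphic to it \cite[Section 3.1]{jk}.
\item[(F)] {\sl Fibering.} Let $M$ be closed, with $m\geq 5$ and $\pi_1(M)=\Z$. If its universal cover has the homotopy type of a finite complex, then $M$ is a fibre bundle over $\Sp^1$ whose fibre is a closed connected manifold. This is the theorem of Browder and Levine \cite{bl}. For topological manifolds see \cite{siebenmann} and \cite{ks} when $m\geq 6$, and \cite{weinberger} when $m=5$.
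\end{itemize}

\section{Cuts and the corank of a manifold. Definition and basic properties}

Let $F_q$ be the free group of rank $q$.

\begin{definition} A homomorphism defined on $\pi_1(M)$ is compactly supported if there is a compact set $C\subseteq M$ such that the homomorphism kills the conjugacy class of every loop in $M-C$. We denote by $\kappa(M)\in\{0,1,\ldots,\infty\}$ the supremum of those $q$ for which there is a compactly supported epimorphism $\pi_1(M)\to F_q$.
\end{definition}

If $M$ is closed we may take $C=M$, so $\kappa(M)$ is the corank of $\pi_1(M)$.

A {\sl cut} is a nonempty continuum $Z\subseteq M$ with a bicollar. Its {\sl sides} are $Z\times(-\infty,0)$ and $Z\times(0,+\infty)$. A cut is a retract of an open set, hence an ANR. We do not require it to be a manifold, because sections of continuous flows need not be manifolds.

Let $Z_1,\ldots,Z_k$ be disjoint cuts, $k\geq 1$, and let $Z$ be their union. We always shrink the bicollars so that they are disjoint. Every component of $M-Z$ contains a side, since otherwise it would be open and closed in $M$. The {\sl dual graph} $\Gamma$ has a vertex for each component of $M-Z$, and for each $Z_j$ an edge joining the components which contain its sides. It is finite and connected. By van Kampen's theorem (Lemma \ref{vankampen} in the Appendix),
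\begin{equation}\label{graph}
\pi_1(M)\big/\langle\!\langle\text{loops in }M-Z\rangle\!\rangle\cong\pi_1(\Gamma).
\end{equation}
The quotient map is compactly supported, with $C=Z$. Counting the edges and vertices of $\Gamma$ we obtain the following.

\begin{lemma}\label{count} If the complement of $k$ disjoint cuts has $v$ components, then $k-v+1\leq\kappa(M)$.
\end{lemma}

The next proposition is classical for closed smooth or triangulated manifolds. The idea goes back to Eilenberg's work on multicoherence \cite{eilenberg}; see Jaco \cite{jaco} and Cornea \cite{cornea}. We adapt the usual argument to open and topological manifolds.

\begin{proposition}\label{cuts} Let $q$ be an integer with $1\leq q\leq\kappa(M)$. Then $M$ contains $q$ disjoint cuts whose union has connected complement. They can be chosen to be submanifolds, smoothly bicollared if $M$ is smooth.
\end{proposition}
\begin{proof} A free group maps onto every free group of smaller rank, so there is a compactly supported epimorphism $\rho:\pi_1(M)\to F_q$. Let $C$ be the corresponding compact set, and let $B$ be a bouquet of $q$ circles with vertex $b$. Since $B$ is aspherical and $M$ has the homotopy type of a CW complex, $\rho$ is induced by a map $f:M\to B$.

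\step{1} We may assume that $f=b$ outside a compact set.

On each component of $M-C$ the map $f$ lifts to the universal cover of $B$, which is contractible. Hence there is a homotopy $H:(M-C)\times[0,1]\to B$ from $f$ to the constant $b$. Choose a continuous $\lambda:M\to[0,1]$ which is $0$ near $C$ and $1$ outside a compact set. The map equal to $f$ on $C$ and to $H(x,\lambda(x))$ elsewhere is continuous, homotopic to $f$ and as required.

\step{2} There are finitely many disjoint cuts, all of them submanifolds, such that $\rho$ kills every loop in their complement.

Identify each component of $B-\{b\}$ with $\R$, and call $y_1,\ldots,y_q$ the origins. The sets $f^{-1}(y_i)$ are compact by Step 1, so (T) applies on the preimage of each component. The changes have compact support in these preimages, and linear homotopies show that they preserve the homotopy class of $f$. Now $Z=f^{-1}\{y_1,\ldots,y_q\}$ is a finite disjoint union of cuts. A loop in $M-Z$ is mapped into the contractible set $B-\{y_1,\ldots,y_q\}$, so $\rho$ kills it.

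\step{3} Some $q$ of these cuts have connected complement.

By \eqref{graph}, $\rho$ factors through the free group $\pi_1(\Gamma)$, whose rank is therefore at least $q$. Pick $q$ edges outside a maximal tree of $\Gamma$ and keep only the corresponding cuts. Their complement is connected because $\Gamma$ stays connected when those edges are deleted.
\end{proof}

\section{Manifolds which contain attractors with a prescribed number of homoclinic components}

\begin{theorem}\label{main} Let $c\geq 1$ and $r\geq 0$ be integers. The following are equivalent:
\begin{enumerate}
\item Some flow on $M$ has an attractor $K$ with no external explosions such that $K$ has $c$ components and $\A(K)-K$ has exactly $r$ homoclinic components.
\item $r\leq\kappa(M)+c-1$.
\end{enumerate}
The flow can be chosen smooth if $M$ is smooth. If $M$ is closed, $c=1$ and $r\geq 1$, the attractor can be chosen global.
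\end{theorem}

\subsection{Necessity of the condition}

\begin{proof}[Proof of $(1)\Rightarrow(2)$] We may suppose $r\geq 1$. By (A2) the homoclinic components have sections $\Sigma_1,\ldots,\Sigma_r$. These are disjoint cuts, bicollared by the flow, and their union $Z$ misses $K$. Each side is a union of semiorbits which tend to $K$, so its closure meets $K$. A component of $M-Z$ contains a side and is closed in $M-Z$; hence it meets $K$, and so it contains a whole component of $K$. Thus $M-Z$ has at most $c$ components, and Lemma \ref{count} gives $r-c+1\leq\kappa(M)$.
\end{proof}

\subsection{Sufficiency of the condition}

Inside each bicollar we use the flow of \cite[Theorem 25]{sg}.

\begin{proof}[Proof of $(2)\Rightarrow(1)$] Write $r=q+a$ with $0\leq q\leq\kappa(M)$ and $0\leq a\leq c-1$. Let $Z$ be the union of $q$ cuts $Z_j$ as in Proposition \ref{cuts}, or the empty set if $q=0$.

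\step{1} There is a compact $m$--dimensional submanifold $W\subseteq M$, with bicollared or empty boundary, such that $Z\times[-1,1]\subseteq{\rm int}\,W$ and $K_0=W-Z\times(-1,1)$ is connected.

Since $K_0$ is a retract of $W-Z$, it suffices to make $W-Z$ connected. If $q=0$ take a closed coordinate ball. If $q\geq 1$ and $M$ is closed take $W=M$. In the remaining case join the sets $Z_j\times\{\pm1\}$ by paths in $M-Z$, to obtain a continuum $P\subseteq M-Z$ which contains all of them. Let $h:M\to[-1,+\infty)$ be a proper map equal to $-1$ on the continuum $L=P\cup(Z\times[-1,1])$. Apply (T) without changing $h$ on $L$, and let $W$ be the component of $\{h\leq 0\}$ which contains $L$. Every component of $W-Z$ contains some $Z_j\times(0,1]$ or $Z_j\times[-1,0)$, and therefore meets $P$. Hence $W-Z$ is connected.

\step{2} $K_0$ is an attractor with no external explosions and $q$ homoclinic components for some flow.

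Let $\beta:\R\to[0,1]$ be smooth and positive exactly on $(-1,1)$. On $Z\times[-1,1]$ move the second coordinate according to $\dot s=\beta(s)$. On the outer half $\partial W\times[0,+\infty)$ of the bicollar of $\partial W$ use $\dot s=-\beta(s-1)$. Leave all other points fixed. Then
\[\A(K_0)-K_0=\big(Z\times(-1,1)\big)\cup\big(\partial W\times(0,2)\big).\]
Every orbit in this set meets the compact set $Z\cup(\partial W\times\{1\})$, which misses $K_0$, so $K_0$ is isolated. These orbits tend to $K_0$ locally uniformly, so there are no external explosions. The homoclinic components are the $q$ sets $Z_j\times(-1,1)$.

\step{3} The remaining components.

Choose $c-1$ disjoint closed coordinate balls in the interior of $K_0$. Let $K$ be obtained from $K_0$ by deleting their interiors except for their centres. As $m\geq 2$, it has $c$ components. In $a$ of the balls insert a radial flow from the centre to the boundary. In the others insert a radial flow which fixes an intermediate sphere and moves away from it, towards the centre and towards the boundary. As in Step 2, $K$ is an attractor with no external explosions. Each ball of the first kind adds one homoclinic component and the others add none, so there are $q+a=r$ in all.

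When $M$ is smooth, every choice above can be made smoothly. When $M$ is closed, $c=1$ and $r\geq 1$, we have $\A(K)=W=M$.
\end{proof}

\subsection{Corollaries and examples}

To recover \cite[Theorem 17]{sg}, take $c=1$ and represent an epimorphism $\pi_1(M)\to F_r$ by a map from $M$ to a bouquet of circles. This map is injective on $H^1(\,\cdot\,;R)$ for every ring $R$, and products of degree one classes vanish in the bouquet. Orientability plays no role.

The existence question, answered in \cite[Corollary 26]{sg} for closed orientable smooth manifolds, has the following general answer.

\begin{corollary} $M$ admits a flow with a connected unstable attractor with no external explosions if, and only if, the natural map $H^1_c(M;\Z)\to H^1(M;\Z)$ is nonzero.
\end{corollary}
\begin{proof} The image of this map consists of the classes which vanish outside some compact set, that is, of the compactly supported homomorphisms $\pi_1(M)\to\Z$. A nonzero one has infinite cyclic image. So the condition says that $\kappa(M)\geq 1$, and Theorem \ref{main} and (A2) apply.
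\end{proof}

For $r\geq 2$ there is no such criterion in terms of the cohomology ring.

\begin{example}\upshape Let $k\geq 2$ and let $x_1,\ldots,x_k$ be the standard basis of $H^1(\mathbb{T}^k;\Z)$. Let $M_k\to\mathbb{T}^k$ be the principal torus bundle whose Euler classes are the $\binom k2$ products $x_i\smile x_j$, $i<j$. Over any ring, the pullbacks of the $x_i$ are independent and all their products vanish. Thus \cite[Theorem 17]{sg} allows $r=k$. But $\pi_1(M_k)$ is a central extension of $\Z^k$, hence nilpotent, so $\kappa(M_k)=1$. Every connected unstable attractor with no external explosions in $M_k$ has exactly one homoclinic component.

The $3$--manifold $M_2$ has $H_1(M_2)=\Z^2$. By Poincar\'e duality its integral cohomology ring is therefore isomorphic to that of $(\Sp^2\times\Sp^1)\#(\Sp^2\times\Sp^1)$. The latter has fundamental group $F_2$, so it admits $r=2$, while $M_2$ does not.
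\end{example}

An isolated invariant continuum $K$ is {\sl non--saddle} if it has an isolating block $N$ each of whose points stays in $N$ for all positive or for all negative times. The flow then identifies $N-K$ with $\partial N\times[0,+\infty)$. The {\sl region of influence} $\mathcal I(K)$ is the open set of points which tend to $K$ in at least one time direction. Its {\sl complexity} is $k-l$, where $k$ and $l$ are the numbers of components of $N-K$ and of $\mathcal I(K)-K$. A connected attractor with no external explosions is non--saddle, and its complexity is $r$. See \cite[Sections 2 and 3]{barge} for these facts.

\begin{corollary}\label{nonsaddle} The complexities of the regions of influence of isolated non--saddle continua in $M$ are exactly the integers between $0$ and $\kappa(M)$.
\end{corollary}
\begin{proof} All these values occur by Theorem \ref{main}. For the bound, use the $k$ components of $\partial N\times\{1\}$ as cuts. Their inner sides lie in the connected set $K\cup(\partial N\times(1,+\infty))$. Each outer side lies in a set $C-\partial N\times[1,+\infty)$, where $C$ is a component of $\mathcal I(K)-K$. This set is homeomorphic to $C$, hence connected. So the complement of the cuts has at most $l+1$ components, and Lemma \ref{count} gives $k-l\leq\kappa(M)$.
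\end{proof}

\section{Attractors with external explosions}

Homoclinic components make sense for any isolated attractor, although they may have no section. In a surface they still contain cuts.

\begin{theorem}\label{surfaces} Let $m=2$ and let $K\subseteq M$ be any isolated attractor with $c$ components. Then $\A(K)-K$ has at most $\kappa(M)+c-1$ homoclinic components.
\end{theorem}
\begin{proof} Let $D$ be a homoclinic component. By (A1), $\overline D$ is compact and $\overline D-D\subseteq K$. If $N$ is an isolating neighbourhood of $K$, then $Q=D-{\rm int}\,N$ is compact. Therefore the flow on the surface $D$ has this property:
\begin{itemize}
\item[$(*)$] every orbit is a properly embedded line and meets a fixed compact set $Q$.
\end{itemize}

\step{1} In a surface with a flow satisfying $(*)$, no orbit bounds a half plane, by which we mean a closed subset homeomorphic to $\R\times[0,+\infty)$.

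Suppose that $H$ is such a half plane. It is invariant. By the Schoenflies theorem every orbit $\ell\subseteq H$ bounds a unique half plane $H_\ell\subseteq H$, and $\ell'\subseteq H_\ell$ implies $H_{\ell'}\subseteq H_\ell$. Consider a chain of these half planes. They meet $Q$ in nested nonempty compact sets, so they have a common point and thus a common orbit $\ell'$. Then $H_{\ell'}$ is a lower bound for the chain. By Zorn's lemma some $H_\ell$ is minimal. But any orbit in its interior bounds a smaller one, a contradiction.

\step{2} $D$ is neither a plane nor an open M\"obius band.

The plane is excluded by Step 1. If $D$ were a M\"obius band, the flow would lift to its double cover $\Sp^1\times\R$ and would satisfy $(*)$ there. Compactify this annulus to a sphere by adding two poles. An orbit from a pole to the same pole would bound a half plane, so every orbit runs from one pole to the other. The covering involution preserves the flow and exchanges the poles, so both directions occur.

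Every point of the annulus has a rectangular neighbourhood which the orbits cross in parallel segments \cite{whitney}. By connectedness, some such rectangle is crossed by orbits $\ell$ and $\ell'$ which run between the poles in opposite directions. Each crosses it finitely many times, so we can choose two adjacent crossings, one by $\ell$ and one by $\ell'$. The strip between them misses $\ell\cup\ell'$, and lies to the left of one orbit and to the right of the other. This is impossible, because $\ell$, $\ell'$ and the poles form a Jordan curve which is coherently oriented by the flow.

\step{3} $D$ contains a cut $Z_D$ such that no component of $D-Z_D$ is relatively compact in $D$.

Exhaust the noncompact surface $D$ by compact connected subsurfaces $S_i$ whose complements have no relatively compact components. If some $S_i$ has two or more boundary curves, any one of them will do. Otherwise every $S_i$ has a single boundary curve. They cannot all be discs or M\"obius bands, by Step 2. So some $S_i$ contains a two--sided nonseparating simple closed curve, and we take this curve.

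\medskip
Since $\overline D-D\subseteq K$, each component of $D-Z_D$ accumulates on $K$. Given $r$ homoclinic components, let $Z$ be the union of their cuts $Z_D$. As in the proof of Theorem \ref{main}, every component of $M-Z$ contains a component of $K$, and Lemma \ref{count} gives $r-c+1\leq\kappa(M)$.
\end{proof}

In higher dimensions the opposite happens. The construction below stops a flow on a contractible transversal which meets every orbit, an idea akin to Ishii's flow spines \cite{ishii}.

\begin{theorem}\label{unbounded} Let $m\geq 3$. For every $r\geq 0$ there is a flow on $M$, smooth if $M$ is smooth, with a connected isolated attractor having exactly $r$ homoclinic components.
\end{theorem}
\begin{proof} On $\Sp^3\subseteq\mathbb C^2$ consider the flow
\[\psi_t(z,w)=\frac{(e^{(1+i)t}z,\,e^{it}w)}{\|(e^{(1+i)t}z,\,e^{it}w)\|}.\]
The arguments of $z$ and $w$ grow at unit speed and $|w/z|$ is multiplied by $e^{-t}$. Let $L=L_1\cup L_2\cup\gamma\subseteq\Sp^3$, where
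\[L_1=\{z>0,\ |w|\leq\tfrac12\},\quad L_2=\{w>0,\ |z|\leq\tfrac12\},\quad\gamma=\{z\geq 0,\ w\geq 0\}.\]
This is a tame collapsible polyhedron, made of two disjoint discs joined by an arc. Hence $\Sp^3-L$ is homeomorphic, and so diffeomorphic, to $\R^3$.

\step{1} The trajectories of the generating vector field, restricted to $\Sp^3-L$, satisfy $(*)$.

The forward orbit of $(z,w)$ meets $L_1$ if $z\neq 0$, and passes through $(0,1)\in L_2$ if $z=0$. Symmetrically, every backward orbit meets $L$. Thus each trajectory in $\Sp^3-L$ is an open arc with both endpoints in $L$.

The relatively open sets $L-L_2\subseteq\{z>0\}$ and $L-L_1\subseteq\{w>0\}$ cover $L$, and an orbit needs time at least $2\pi$ to return to either of them. By compactness there is $\varepsilon>0$ such that $\psi_t(L)\cap L=\emptyset$ for $0<t\leq\varepsilon$. So every trajectory meets the compact set $\psi_\varepsilon(L)\subseteq\Sp^3-L$.

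\step{2} Transplanting the flow to $M$.

Let $B=\mathbb D^3$ if $m=3$ and $B=\mathbb D^3\times\Sp^{m-3}$ if $m>3$. It embeds smoothly in $\R^m$ and has connected boundary. By Step 1, taking the product with the zero field on $\Sp^{m-3}$ when $m>3$, its interior carries a smooth vector field satisfying $(*)$. Multiply it by a positive smooth function which decays so fast near $\partial B$ that the extension by zero is smooth. The trajectories do not change, and their limit sets lie in $\partial B$.

Place $r$ disjoint copies $B_j$ of $B$ in the interior of a coordinate ball $W\subseteq M$. Let an outer collar of $W$ flow towards $W$ as in Theorem \ref{main}, and leave all other points fixed. Then $K=W-\bigcup_j{\rm int}\,B_j$ attracts a neighbourhood of itself, and it is connected because each $\partial B_j$ is. Every orbit of $\A(K)-K$ meets a fixed compact set disjoint from $K$, so $K$ is isolated. Its homoclinic components are the $r$ sets ${\rm int}\,B_j$.
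\end{proof}

\section{Unstable attractors with the shape of a closed manifold}

The proofs of \cite[Theorems 27 and 29]{sg} identify an isolating block with $\Sp^n\times[0,1]$. Without their hypotheses this identification can fail, so we work with a covering of $M$ instead. A map is {\sl acyclic} if it induces isomorphisms in homology for every local coefficient system on its target \cite{hh}. Acyclic maps play a similar role in the work of Daverman and Tinsley on laminations \cite{dt}.

\begin{theorem}\label{shape} Let $K\subseteq M$ be an unstable attractor with no external explosions which has the shape of a closed connected $n$--manifold $X$. Then $M$ is closed, $m=n+1$, $K$ is global, and there is an acyclic map from $X$ to a connected infinite cyclic cover $\overline M$ of $M$. If $\pi_1(X)$ has no nontrivial perfect normal subgroup, this map is a homotopy equivalence.
\end{theorem}
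\begin{proof} $K$ is connected, and its top nonzero cohomology group modulo $2$ is $\check H^n(K;\Z_2)=\Z_2$. By (A3) and (A2), $m=n+1$, $M$ is closed, $K$ is global and $M-K=\Sigma\cdot\R\cong\Sigma\times\R$ for a continuum $\Sigma$. Put
\[V=M-\Sigma,\qquad E_-=\Sigma\cdot(-1,0),\qquad E_+=\Sigma\cdot(0,1),\qquad E=E_-\cup E_+.\]
These sets are open in $M$, so they are manifolds even if $\Sigma$ is not.

\step{1} $V$ is homotopy equivalent to $X$.

The sets $V_t=M-\Sigma\cdot[-t,t]$, $t\geq 0$, form a basis of open neighbourhoods of $K$. Sliding along orbits shows that the inclusions among them are homotopy equivalences. Hence $V=V_0$ has the shape of $K$, which is that of $X$. Two ANR's with the same shape are homotopy equivalent.

\step{2} The inclusions $i_\pm:E_\pm\to V$ are acyclic.

Let $\cO$ be the orientation system of $V$, and let $\mu\in H_{n+1}(V,E;\cO)$ be the fundamental class along the compact set $V-E$. The sets $V_t$ with $t<1$ form a neighbourhood basis of $V-E$, so the \v Cech cohomology of $V-E$ is the cohomology of $V$. Thus Alexander--Lefschetz duality with local coefficients (see \cite{spanier}) says that
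\begin{equation}\label{duality}
\frown\mu:H^{n+1-k}(V;\cL\otimes\cO)\longrightarrow H_k(V,E;\cL)
\end{equation}
is an isomorphism for all $k$ and all local systems $\cL$ on $V$. In the exact sequence
\[H_k(V,E;\cL)\xrightarrow{(\partial_-,\partial_+)}H_{k-1}(E_-;\cL)\oplus H_{k-1}(E_+;\cL)\xrightarrow{i_{-*}+i_{+*}}H_{k-1}(V;\cL)\]
set $\theta=i_{+*}\partial_+=-i_{-*}\partial_-$, and let $\nu=\theta(\mu)\in H_n(V;\cO)$. The boundary formula and naturality of the cap product give
\begin{equation}\label{cap}
\theta(a\frown\mu)=\pm\,a\frown\nu
\end{equation}
for every cohomology class $a$ of $V$.

Take first $\cL=\Z$ and $k=1$. Since $V$ is connected, it contains a path from $E_-$ to $E_+$, and $\theta$ sends the class of this path to $1\in H_0(V;\Z)$. By \eqref{duality} and \eqref{cap} there is $a\in H^n(V;\cO)$ with $a\frown\nu=1$. So $\nu$ is nonzero and is not a proper multiple of another class. Transport $\cO$ and $\nu$ to $X$ by Step 1, and let $\cO_X$ be the orientation system of $X$. The group $H_n(X;\cO)\cong H^0(X;\cO\otimes\cO_X)$ vanishes unless $\cO\cong\cO_X$, and in that case it is infinite cyclic. We conclude that $\cO\cong\cO_X$ and that $\nu$ is a fundamental class of $X$.

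By Poincar\'e duality in $X$, the cap product with $\nu$ is an isomorphism for all coefficients. By \eqref{duality} and \eqref{cap}, so is $\theta$. In particular $i_{+*}$ is onto. If $i_{+*}(x)=0$, exactness gives $y$ with $\partial_-y=0$ and $\partial_+y=x$. Then $\theta(y)=0$, so $y=0$ and $x=0$. Thus $i_{+*}$ is an isomorphism, and by symmetry so is $i_{-*}$.

\step{3} The infinite cyclic cover.

The cut $\Sigma$ has connected complement, so \eqref{graph} provides an epimorphism $\pi_1(M)\to\Z$. The associated cover $\overline M$ is a chain of open sets
\[\ldots,\ V^{(0)},\ U^{(0)},\ V^{(1)},\ U^{(1)},\ \ldots\]
in which only consecutive terms meet. Each $V^{(j)}$ is a copy of $V$ and each $U^{(j)}$ is a copy of $U=\Sigma\cdot(-1,1)$. The set $U^{(j)}$ meets $V^{(j)}$ in a copy of $E_-$ and $V^{(j+1)}$ in a copy of $E_+$.

Let $\cL$ be a local system on $\overline M$. Start from $V^{(0)}$ and add the terms of the chain one at a time, in both directions. By excision, the relative homology of each addition is $H_*(U,E_\pm;\cL)$ or $H_*(V,E_\pm;\cL)$. The first vanishes because $E_\pm\subseteq U$ is a homotopy equivalence, and the second by Step 2. In the direct limit we get $H_*(\overline M,V^{(0)};\cL)=0$. So $X\simeq V^{(0)}\subseteq\overline M$ is acyclic. The last assertion follows from Lemma \ref{acyclic}.
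\end{proof}

Conversely, suppose that $M$ fibres over $\Sp^1$ with a closed connected manifold as fibre. Slow down the suspension flow so that it stops exactly on one fibre. As in \cite[Example 2]{sg}, that fibre becomes an unstable attractor with no external explosions. This proves the ``if'' part of the next two corollaries.

\begin{corollary}\label{spheres} Let $n\geq 1$. Some flow on $M$ has an unstable attractor with no external explosions and the shape of $\Sp^n$ if, and only if, $M$ is homeomorphic to $\Sp^n\times\Sp^1$ or to $\Sp^n\times_t\Sp^1$.
\end{corollary}
\begin{proof} For $n\leq 2$ this is \cite[Theorem 27]{sg}, so let $n\geq 3$. By Theorem \ref{shape}, $M$ is closed and $\overline M\simeq\Sp^n$. The mapping torus $\overline M\times_\Z\R$ of a generating deck transformation is a bundle over $M$ with fibre $\R$, hence homotopy equivalent to $M$. It is also homotopy equivalent to the mapping torus of a map $\Sp^n\to\Sp^n$ of degree $\pm1$, that is, to $\Sp^n\times\Sp^1$ or $\Sp^n\times_t\Sp^1$. Now apply (R).
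\end{proof}

\begin{corollary}\label{fibres} Let $X$ be a closed simply connected manifold of dimension $n\geq 2$. Some flow on $M$ has an unstable attractor with no external explosions and the shape of $X$ if, and only if, $M$ is a fibre bundle over $\Sp^1$ whose fibre is a closed manifold homotopy equivalent to $X$.
\end{corollary}
\begin{proof} If $n\leq 3$ then $X\simeq\Sp^n$ and Corollary \ref{spheres} applies. If $n\geq 4$, Theorem \ref{shape} shows that $M$ is closed, $m\geq 5$ and $\overline M\simeq X$. Hence $\pi_1(M)=\Z$ and $\overline M$ is the universal cover. By (F), $M$ fibres over $\Sp^1$, and the fibre is homotopy equivalent to $\overline M$.
\end{proof}

\begin{example}\label{mazur}\upshape Let $\Delta$ be a compact contractible smooth $4$--manifold whose boundary $H$, a homology sphere, is not simply connected \cite{mazur}. Given a closed oriented $3$--manifold $X$, attach a copy of $\Delta$ to each end of $X\times[0,1]$ by boundary connected sum, so that both boundary components become copies of $X\#H$. The result $K$ is homotopy equivalent to $X$. Join its boundary components by a cylinder $(X\#H)\times[-1,1]$ carrying the flow $\dot s=\beta(s)$. We get a closed $4$--manifold $M$ in which $K$ is an unstable attractor with no external explosions.

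(1) For $X=\Sp^3$ the group $\pi_1(M-K)=\pi_1(H)$ is nontrivial and perfect. So Corollary \ref{spheres} covers smooth flows to which \cite[Theorem 29]{sg} does not apply.

(2) For $X=H$, attach one end of the cylinder by a diffeomorphism which exchanges the summands of $H\#H$. A loop in the first summand is then nullhomotopic in $K$ at one end of the cylinder, while at the other end such loops generate $\pi_1(K)$. Hence $\pi_1(K)$ dies in $M$ and $\pi_1(M)=\Z$. Thus $\overline M$ is simply connected although $X$ is not. The condition on $\pi_1(X)$ in the last assertion of Theorem \ref{shape} cannot be omitted.
\end{example}

\section{Appendix}

For completeness we prove two standard facts used above.

\begin{lemma}\label{vankampen} The isomorphism \eqref{graph} holds for every finite family of disjoint cuts.
\end{lemma}
\begin{proof} Cover $M$ by the components of $M-Z$ and the bicollars. These open sets are path connected, and their intersections are the sides. Fix a maximal tree in $\Gamma$. By van Kampen's theorem, $\pi_1(M)$ is generated by the fundamental groups of the components of $M-Z$ and by one letter $t_j$ for each edge. The relations are $t_j=1$ for the edges of the tree and $t_jg_-t_j^{-1}=g_+$ for $g\in\pi_1(Z_j)$, where $g_\pm$ are the copies of $g$ in the two sides. Killing the loops in $M-Z$ leaves the free group on the edges outside the tree, which is $\pi_1(\Gamma)$.
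\end{proof}

\begin{lemma}\label{acyclic} Let $V$ be a connected open subset of a connected manifold $Y$, and assume that the inclusion is acyclic. Then $\pi_1(V)\to\pi_1(Y)$ is onto and its kernel is perfect. If the kernel is trivial, the inclusion is a homotopy equivalence.
\end{lemma}
\begin{proof} Let $V'$ be the preimage of $V$ in the universal cover $\widetilde Y$. Using $\Z[\pi_1(Y)]$ as coefficients we see that $V'\subseteq\widetilde Y$ induces isomorphisms in integral homology. So $V'$ is connected, which gives surjectivity. The kernel is $\pi_1(V')$, which is perfect because $H_1(V')=0$. If it is trivial, Whitehead's theorem shows that $V'\subseteq\widetilde Y$ is a homotopy equivalence, and then so is $V\subseteq Y$.
\end{proof}

\end{document}
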